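# Sharp performance limits of adaptive primal–dual networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Towfic and Sayed gave a small-step-size formula for the steady-state error of the Arrow–Hurwicz (AH) and augmented Lagrangian (AL) adaptive networks. We show that this formula is false for heterogeneous agents, by unbounded factors in both directions. We replace it by an exact identity and a two-sided bound that holds at finite step size. The bound allows singular local covariances, contains no condition number, needs no spectral-gap restriction on the step size, and has a sharp network term. It also holds for EXTRA, exact diffusion and gradient tracking. A companion result for strongly convex costs shortens the known transient time of exact diffusion on a ring from order $N^3$ to order $N^2$, up to logarithms.

## 1. Setting and previous results

### 1.1 Data

There are $N\ge2$ agents on a connected undirected graph. At time $i$, agent $k$ observes a row vector $u_{k,i}\in\mathbb R^{1\times M}$ and a scalar $d_k(i)$. These pairs are independent over $k$ and $i$, identically distributed over $i$, and have finite fourth moments. Put
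$$g_{k,i}(w)=u_{k,i}^T(u_{k,i}w-d_k(i)),\qquad R_k=\mathbb E\,u_{k,i}^Tu_{k,i}.$$
We assume only that $\sum_kR_k\succ0$. Let $w^o$ minimize $\sum_k\mathbb E(d_k(i)-u_{k,i}w)^2$, and set
$$S_k=\operatorname{Cov}g_{k,i}(w^o),\qquad H=\operatorname{diag}(R_k),\qquad S=\operatorname{diag}(S_k).$$
Fix constants $h,\sigma^2,\nu$ such that, for all $k$,
$$R_k\preceq hI,\qquad S_k\preceq\sigma^2R_k,\qquad \mathbb E(u_{k,i}^Tu_{k,i}-R_k)^2\preceq\nu R_k .$$
They exist because $u_{k,i}^T\in\operatorname{ran}R_k$ almost surely. In the model of [1], $S_k=\sigma_k^2R_k$, where $\sigma_k^2$ is the measurement-noise variance. Unlike [1], we allow the agents to have different local minimizers.

The mean-square deviation and its benchmark are
$$\mathrm{MSD}=\lim_{i\to\infty}\frac1N\sum_k\mathbb E\|w_{k,i}-w^o\|^2,\qquad \mathrm{MSD}_c=\frac{\mu}{2N}\operatorname{Tr}\Big[\Big(\sum_kR_k\Big)^{-1}\sum_kS_k\Big].$$
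Here $\mu$ is the step size. The benchmark is the first-order MSD of diffusion and of centralized LMS.

### 1.2 Algorithms

An $N\times N$ matrix acts on $\mathbb R^{NM}$ through $\otimes I_M$. We write $\|x\|_X^2=x^TXx$, even for indefinite $X$. Let $\partial$ be the incidence matrix and $L=\partial^T\partial$ the Laplacian. The AL method of [1] is
$$w_i=w_{i-1}-\mu\big(g_i(w_{i-1})+\eta Lw_{i-1}+\partial^T\zeta_{i-1}\big),\qquad \zeta_i=\zeta_{i-1}+\mu\,\partial w_{i-1}.$$
AH is the case $\eta=0$. As in [8], we treat a family of methods at once:
$$A(w_i-w_{i-1})=-\mu g_i(w_{i-1})-Bw_{i-1}-C\psi_{i-1},\qquad \psi_i=\psi_{i-1}+Cw_i, \tag{1}$$
where $C=Q^{1/2}$ and $\psi_0\in\operatorname{ran}C$.

The matrices $A,B,Q$ have common orthonormal eigenvectors $v_1=\mathbf 1/\sqrt N,v_2,\dots,v_N$, with eigenvalues $a_j,b_j,q_j$. Define
$$m_j=a_j-b_j/2-q_j/4,\qquad m=\min_jm_j .$$
In the table, $\ell=\ell_j$ is an eigenvalue of $L$. Likewise $\lambda=\lambda_j$ is an eigenvalue of a symmetric mixing matrix $W$, with $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N>0$.

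| Method | $a_j$ | $b_j$ | $q_j$ | $m_j$ |
|---|---|---|---|---|
| AL, AH | $1$ | $\mu(\eta-\mu)\ell$ | $\mu^2\ell$ | $1-\mu\eta\ell/2+\mu^2\ell/4$ |
| EXTRA | $1$ | $1-\lambda$ | $1-\lambda$ | $(1+3\lambda)/4$ |
| Exact diffusion | $\lambda^{-1}$ | $\lambda^{-1}-1$ | $\lambda^{-1}-1$ | $(1+3\lambda)/(4\lambda)$ |
| Gradient tracking | $1$ | $1-\lambda^2$ | $(1-\lambda)^2$ | $(1+\lambda)^2/4$ |
| Adapt-then-combine (ATC) tracking | $\lambda^{-2}$ | $\lambda^{-2}-1$ | $(\lambda^{-1}-1)^2$ | $(1+\lambda)^2/(4\lambda^2)$ |

For AL, take $C\psi_{i-1}=\mu\,\partial^T\zeta_i$. For the other four, which we call the *$W$-methods*, eliminating $\psi$ gives the usual two-step recursions [8].

In every row $a_1=m_1=1$ and $b_1=q_1=0$, while $a_j\ge1$ and $q_j>0$ for $j\ge2$. Moreover, $\delta_j=a_j-b_j/2-1$ satisfies
$$\delta_j\le0\quad\text{or}\quad\delta_j^2\le q_j(1+\delta_j). \tag{2}$$
In the first four rows this follows from $\delta_j\le q_j/2$. In the last it is $(t+1)^2/4\le(t^2+1)/2$ with $t=1/\lambda$.

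The $j$th *mode* of a vector is $x^{(j)}=(v_j^T\otimes I)x$. For a matrix, $X^{(j)}=(v_j^T\otimes I)X(v_j\otimes I)$. In particular, $H^{(j)}=\sum_kv_j(k)^2R_k$.

The errors are $x_i=w_i-\mathbf 1\otimes w^o$ and $y_i=\psi_i-\psi^o$, where $\psi^o\in\operatorname{ran}C$ solves $C\psi^o=-\mu\,\mathbb Eg_i(\mathbf 1\otimes w^o)$. *Mean-square stable* means that the first and second moments of $(x_i,y_i)$ converge to limits independent of the initial state.

### 1.3 The best previous results

**AL and AH.** Towfic and Sayed [1] prove stability for large $\eta$ and sufficiently small $\mu$, after dropping fourth-order data moments. Their Theorem 5 asserts, when $H+\eta L\succ0$, that
$$\mathrm{MSD}\approx\frac\mu{2N}\operatorname{Tr}\big[S(H+\eta L)^{-1}\big]+O(\mu^2). \tag{3}$$
They deduce that AH performs like non-cooperating agents. For equal positive definite $R_k$ and $\eta=\mu^{-1/\theta}$ with $\theta>1$, they deduce $\mathrm{MSD}=\mathrm{MSD}_c+O(\mu^{1+1/\theta})$.

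**Deterministic stability.** Convergence for every positive penalty is known, with explicit step sizes that depend on the strong convexity of the penalized cost [2]. The step-size limit $2m/h$ is known for deterministic EXTRA [3]. An eigenvector criterion for the AH flow is given in [4].

**Exact diffusion.** For $\alpha$-strongly convex, $h$-smooth local costs with mean gradient-noise variance $\varsigma^2$, Yuan, Alghunaim, Ying and Sayed [5] prove, for small $\mu$,
$$\limsup_i\frac1N\mathbb E\|x_i\|^2=O\Big(\frac{\mu\varsigma^2}{N\alpha}+\frac{h^2}{\alpha^2}\,\frac{\mu^2\varsigma^2}{1-\lambda_2}\Big). \tag{4}$$
They also show that the MSD equals $\mathrm{MSD}_c$ to first order. The transient time $\tilde O(N/(1-\lambda_2))$ is proved in [6,7,8].

**Dependence on the whole spectrum.** Such bounds are known for decentralized SGD [9,10], whose stationary law is studied in [12]. Alghunaim, Cai and Sayed [11] recently obtained transient times for gradient tracking in terms of a spectral average.

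## 2. Results

Put
$$D=\mu H+B,\qquad K=A-\frac D2-\frac Q4,\qquad \epsilon=\frac{\mu h}{2m},\qquad\rho=\frac{\mu(h+\nu)}{2m}.$$

**Theorem 1.** Consider any method in the table.

**(a) Stability.** Suppose $b_j>0$ for $j\ge2$ (for AL, $\eta>\mu$). The mean recursion is stable if and only if $K\succ0$. If $\mu(h+\nu)<2m$, the algorithm is mean-square stable.

**(b) Identity and lower bound.** Whenever the algorithm is mean-square stable, AH included,
$$\lim_i\mathbb E\|x_i\|^2_{A-D/2}=\frac\mu2\operatorname{Tr}\Big[\Big(\sum_kR_k\Big)^{-1}\sum_kS'_k\Big]+\lim_i\mathbb E\|y_i\|^2, \tag{5}$$
where $S_k'\succeq S_k$ is the limiting gradient-noise covariance at agent $k$. If also $\mu h\le2$, then $\mathrm{MSD}\ge\mathrm{MSD}_c$.

**(c) Two-sided bound.** Suppose $q_j\le2b_j$ for all $j$, which holds for the $W$-methods and for AL with $\eta\ge3\mu/2$. If $\mu(h+\nu)<2m$, then
$$\boxed{\;0\le\mathrm{MSD}-\mathrm{MSD}_c\le\frac{\mu\sigma^2}{2N}\cdot\frac{\rho M+\mathcal T}{1-\rho}\;} \tag{6}$$
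where
$$\mathcal T=\sum_{j\ge2}\frac1{m_j}\operatorname{Tr}\Big[\mu H^{(j)}\big(\mu H^{(j)}+(1-\epsilon)^2b_jI\big)^{-1}\Big].$$

**(d) Sharpness on every graph.** Assume the hypotheses of (c) and $S=\sigma^2H$. If the $R_k$ are equal, then
$$\mathrm{MSD}-\mathrm{MSD}_c\ge(1-\epsilon)^2\,\frac{\mu\sigma^2}{2N}\mathcal T .$$
For arbitrary $R_k$ and any $W$-method with $W$ fixed, as $\mu\to0$,
$$\mathrm{MSD}-\mathrm{MSD}_c\ge\frac{\mu\sigma^2}{2N}\mathcal T-O(\mu^{5/2}),$$
and the first term on the right has order $\mu^2$.

Two special cases show what (6) adds to earlier work.

- **AL.** Let $\eta\ge2\mu$ and $\mu(h+\nu+\eta\ell_{\max})\le1$. Then $m\ge1/2$ and $\rho\le1/2$, so
$$0\le\mathrm{MSD}-\mathrm{MSD}_c\le\frac{\mu\sigma^2}N\Big[\mu(h+\nu)M+\frac{16}\eta\operatorname{Tr}(HL^\dagger)\Big].$$
This proves the $O(\mu^{1+1/\theta})$ claim of [1] for arbitrary covariances. The choice $\eta=1/(2\mu\ell_{\max})$ improves it to $O(\mu^2)$.

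- **Exact diffusion and ATC tracking.** Here $m=1$. On every graph, $\mu(h+\nu)\le1$ implies
$$0\le\mathrm{MSD}-\mathrm{MSD}_c\le\frac{\mu^2\sigma^2}N\Big[\frac{(h+\nu)M}2+4\sum_{j\ge2}\frac{\operatorname{Tr}H^{(j)}}{1-\lambda_j}\Big].$$
Compared with (4), the leading term is exact and the inverse spectral gap is replaced by an average. The factor $h^2/\alpha^2$, which is infinite for singular $R_k$, disappears.

**Theorem 2 (formula (3) is false).** In the model of [1], fix $\eta$ and let $\mu\to0$.

**(a)** Take any connected graph, any $\eta\ge0$, $R_k=r_kI\succ0$ and $\sigma_k^2=1/r_k$. The coefficient of $\mu$ in (3) is strictly too large unless all $r_k$ are equal.

**(b)** For AH with $N=2$, $M=1$ and $R_k=r_k>0$,
$$\mathrm{MSD}=\frac\mu4\Big[\sigma_1^2+\sigma_2^2+\frac{(\sigma_1^2-\sigma_2^2)(r_1-r_2)}{(r_1+r_2)(1+r_1r_2)}\Big]+O(\mu^2).$$
Hence AH can beat non-cooperation, and so (3), by an arbitrarily large factor.

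**(c)** Let $M=1$ and take a path on which only one end agent has $R_k\neq0$. The ratio of the true coefficient of $\mu$ to that in (3) tends to $N$ as $\eta\downarrow0$.

For the last theorem, replace least squares by $\alpha$-strongly convex costs $J_k$ with $h$-Lipschitz gradients, and let $w^o$ minimize $\sum_kJ_k$. Given the past, assume that the gradient noises are centered and uncorrelated across agents. Assume that the noise variance of agent $k$ at $w$ is at most
$$\varsigma_k^2+\nu\langle w-w^o,\nabla J_k(w)-\nabla J_k(w^o)\rangle .$$

**Theorem 3.** Suppose $q_j\le b_j\le a_j\le1+b_j$ for all $j$. This holds for the $W$-methods, and for AL with $2\mu\le\eta\le1/(\mu\ell_{\max})$. Let $\mu(2h+\nu)\le m$, and define $\varsigma_{(j)}^2=\sum_kv_j(k)^2\varsigma_k^2$ and
$$\beta=\frac1{24}\min\Big\{\mu\alpha,\ \min_{j\ge2}\frac{q_j}{b_j+\mu h}\Big\},\qquad \Psi=\varsigma_{(1)}^2+\sum_{j\ge2}\frac{\varsigma_{(j)}^2}{m_j}\min\Big\{1,\frac{10\mu h}{b_j}\Big\}.$$
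Then, with $V_0=\|x_0\|^2_{A-Q/2}+\|y_0\|^2$,
$$\mathbb E\|x_i\|^2\le34\Big[\big(1-\tfrac45\beta\big)^iV_0+\frac{\mu^2\Psi}\beta\Big]. \tag{7}$$

For exact diffusion, $\beta=\mu\alpha/24$ once $2\mu^2\alpha h\le1-\lambda_2$. Then (7) replaces the second term of (4) by
$$\frac h\alpha\cdot\frac{\mu^2}N\sum_{j\ge2}\frac{\varsigma_{(j)}^2}{1-\lambda_j}.$$

Now let $\varsigma_k\le\varsigma$ and $\mathcal K=\sum_{j\ge2}(1-\lambda_j)^{-1}$. For $j\ge2$, every $W$-method has
$$b_j/q_j\le2/(1-\lambda_2),\qquad q_j\ge(1-\lambda_2)^2,\qquad m_jb_j\ge(1-\lambda_j)/4 .$$
So $\mu(h\mathcal K+\nu)\le1/8$ gives $\beta=\mu\alpha/24$ and $\Psi\le6\varsigma^2$. For a horizon $T$, choose $\mu=30\log(e+\alpha^2TV_0/\varsigma^2)/(\alpha T)$. Then (7) gives the centralized rate $\tilde O(\varsigma^2/(\alpha^2NT))$ per agent after $\tilde O((h\mathcal K+\nu)/\alpha)$ iterations. On a ring, $\mathcal K\asymp N^2$ while $N/(1-\lambda_2)\asymp N^3$.

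**What is new.** To my knowledge, Theorem 1(b)–(d), the mean-square condition in Theorem 1(a), Theorem 2 and the bound (7) are new. For gradient tracking, the transient-time consequence of (7) overlaps with [11], and I claim no priority for it. All results assume static symmetric networks. The mean-square condition is sufficient in general. By (a), it is also necessary when $R_k=hI$ and $\nu=0$.

**Borrowed ideas.** I view (1) as a damped network of oscillators and use discrete forms of equipartition, reciprocity, passivity and the virial theorem. See [13] for oscillator networks and [14] for $\mathcal H_2$ analysis of saddle-point flows. The positivity argument for multiplicative noise follows [15]. The cross term in Section 6 is the usual device of hypocoercivity [16].

## 3. Four lemmas

The errors obey
$$A(x_i-x_{i-1})+Bx_{i-1}+Cy_{i-1}=f_i,\qquad y_i=y_{i-1}+Cx_i, \tag{8}$$
with $y_i\in\operatorname{ran}C$. For least squares the force is
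$$f_i=-\mu Hx_{i-1}+\xi_i, \tag{9}$$
where the martingale difference $\xi_i$ is $-\mu$ times the gradient noise.

**Lemma 1.** Consider one step $(x,y)\mapsto(x^+,y^+)$ of (8) with an arbitrary force $f$. Let $\Delta=x^+-x$, $\bar x=(x+x^+)/2$ and $G=A-B/2-Q/4$. Then $V=\|x\|_{A-Q/2}^2+\|y\|^2$ satisfies
$$V^+-V=2\langle x^+,f\rangle-\|\Delta\|_G^2-\|\bar x\|^2_{2B-Q}. \tag{10}$$
The same identity holds in each mode. In a mode $j\ge2$, drop the index and put $p=y/\sqrt q$ and
$$U=b\|p\|^2+2(a-b)\langle p,x\rangle-(2a-b)\|x\|^2 .$$
Then
$$U^+-U=2\langle p,f\rangle-2\|y\|^2+(2a-b)\|x\|^2. \tag{11}$$

*Proof.* For (10), pair (8) with $2x^+$ and use
$$\begin{aligned}
2\langle x^+,A\Delta\rangle&=\|x^+\|_A^2-\|x\|_A^2+\|\Delta\|_A^2,\\
2\langle x^+,Bx\rangle&=2\|\bar x\|_B^2-\tfrac12\|\Delta\|_B^2,\\
2\langle x^+,Cy\rangle&=\|y^+\|^2-\|y\|^2-\|x^+\|_Q^2,\\
\|x^+\|_Q^2&=\tfrac12(\|x^+\|_Q^2-\|x\|_Q^2)+\|\bar x\|_Q^2+\tfrac14\|\Delta\|_Q^2 .
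\end{aligned}$$
For (11), note that $U=2a\langle p-x,x\rangle+b\|p-x\|^2$ and $p^+-x^+=p$. Hence $U^+=2a\langle p,x^+\rangle+b\|p\|^2$, and
$$U^+-U=2\langle p,a\Delta+bx\rangle+(2a-b)\|x\|^2 .$$
Now apply (8). ∎

Let $\Gamma_t$, $t\ge0$, be the impulse response from $\xi$ to $x$ in (8)–(9). Its generating function is
$$\sum_{t\ge0}\Gamma_tz^t=\Big((1-z)A+zD+\frac z{1-z}Q\Big)^{-1},$$
so **every $\Gamma_t$ is symmetric**. When the mean recursion is stable, white noise of covariance $X$ gives $x$ the stationary covariance
$$\Phi(X)=\sum_{t\ge0}\Gamma_tX\Gamma_t .$$
The map $\Phi$ is linear and preserves the semidefinite order.

**Lemma 2.** Suppose $D\succ0$. The mean recursion is stable if and only if $K\succ0$, and then
$$\Phi(D)=\tfrac12K^{-1}. \tag{12}$$

*Proof.* Put $s=(x,\,y-Cx/2)\in\mathbb R^{NM}\times\operatorname{ran}C$ and
$$\mathcal E=\begin{pmatrix}K&0\\0&I\end{pmatrix},\qquad\mathcal F=\begin{pmatrix}D&C\\-C&0\end{pmatrix}.$$
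Substitution turns (8)–(9) into
$$(\mathcal E+\mathcal F/2)s_i=(\mathcal E-\mathcal F/2)s_{i-1}+(\xi_i,0). \tag{13}$$
The matrix on the left is invertible, since its Schur complement is $A$. Without noise, pairing (13) with $s_i+s_{i-1}$ gives
$$\|s_i\|_{\mathcal E}^2-\|s_{i-1}\|^2_{\mathcal E}=-\tfrac12\|x_i+x_{i-1}\|_D^2. \tag{14}$$
This also holds for complex solutions, with Hermitian forms.

Suppose $K\succ0$, and let $s$ be an eigenvector with eigenvalue $z$, $|z|\ge1$. By (14), $x=0$ or $z=-1$. If $x=0$, then (8) gives $Cy=0$, so $s=0$. If $z=-1$, then (13) gives $\mathcal Es=0$, so again $s=0$. Thus the recursion is stable.

Conversely, if it is stable, summing (14) shows that $\mathcal E\succeq0$. A null vector of $\mathcal E$ would be an eigenvector with eigenvalue $-1$. Hence $K\succ0$.

By (13), the stationary covariance $\Sigma$ of $s$ under noise covariance $X$ is the unique solution of
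$$\mathcal F\Sigma\mathcal E+\mathcal E\Sigma\mathcal F^T=\operatorname{diag}(X,0).$$
For $X=D$, the solution is $\mathcal E^{-1}/2$. ∎

The same proof applies to a single mode $j\ge2$ of (8) with $H=0$, provided $b_j,m_j>0$. Its scalar impulse response $\kappa_{j,t}$ therefore decays geometrically, and
$$\sum_{t\ge0}\kappa_{j,t}^2=\frac1{2m_jb_j}. \tag{15}$$

**Lemma 3.** Suppose the mean recursion is stable and $\xi_i$ is i.i.d. and centered, with covariance $X\succeq0$. Put $c(X)=\frac1{2\mu}\operatorname{Tr}[(H^{(1)})^{-1}X^{(1)}]$. In the stationary state,
$$\mathbb E\|x\|^2_{A-D/2}=c(X)+\mathbb E\|y\|^2. \tag{16}$$
If $\mu h\le2$, then $\operatorname{Tr}\Phi(X)\ge c(X)$.

*Proof.* Start from the zero state and let $p_i=x_1+\dots+x_i$, so that $y_i=Cp_i$. Put $\mathcal U_i=2\langle p_{i-1},Ax_i\rangle+\|p_{i-1}\|_D^2$. The computation that proved (11) gives
$$\mathcal U_{i+1}-\mathcal U_i=2\langle p_i,\xi_{i+1}\rangle-2\|y_i\|^2+\|x_i\|^2_{2A-D}.$$
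Hence $\mathbb E\,\mathcal U_i/i\to2\mathbb E\|x\|^2_{A-D/2}-2\mathbb E\|y\|^2$.

We compute this limit a second way. The vectors $x_i$ and $p_i^{(j)}=y_i^{(j)}/\sqrt{q_j}$, $j\ge2$, are bounded in $L^2$. Summing the first mode of (8) over time gives
$$x_i^{(1)}+\mu(Hp_{i-1})^{(1)}=\sum_{t\le i}\xi_t^{(1)} .$$
Thus $\mu H^{(1)}p_{i-1}^{(1)}$ equals $\sum_{t\le i}\xi_t^{(1)}$ up to a term bounded in $L^2$. It follows that
$$\mathbb E\,\mathcal U_i=\mu\,\mathbb E\|p_{i-1}^{(1)}\|^2_{H^{(1)}}+O(\sqrt i)=2i\,c(X)+O(\sqrt i).$$
This proves (16), which we rewrite as
$$\mathbb E\|x\|^2=c(X)+\frac\mu2\mathbb E\|x\|_H^2+\sum_{j\ge2}\Big(\mathbb E\|y^{(j)}\|^2-\delta_j\mathbb E\|x^{(j)}\|^2\Big). \tag{17}$$

Let $\phi=\mu Hx$. Taking stationary expectations in (11) gives
$$(1+\delta_j)\mathbb E\|x^{(j)}\|^2=\mathbb E\|y^{(j)}\|^2+q_j^{-1/2}\,\mathbb E\langle y^{(j)},\phi^{(j)}\rangle. \tag{18}$$
If $\delta_j\le0$, the $j$th summand of (17) is nonnegative. Otherwise, by (18) and (2), it equals
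$$\frac{\mathbb E\big[\|y^{(j)}\|^2-\delta_jq_j^{-1/2}\langle y^{(j)},\phi^{(j)}\rangle\big]}{1+\delta_j}\ \ge\ -\frac{\delta_j^2\,\mathbb E\|\phi^{(j)}\|^2}{4q_j(1+\delta_j)}\ \ge\ -\frac14\mathbb E\|\phi^{(j)}\|^2 .$$
Finally, $\frac14\|\phi\|^2\le\frac\mu2\|x\|_H^2$ when $\mu h\le2$. ∎

The next lemma is the key estimate. It bounds each mode separately, although $H$ couples all the modes.

**Lemma 4.** Suppose $Q\preceq2B$ and $\mu h<2m$. Then
$$\operatorname{Tr}\Phi(\mu H)\le\frac{M+\mathcal T}{2(1-\epsilon)} .$$

*Proof.* We have $b_j>0$ for $j\ge2$ and $\sum_kR_k\succ0$, so $D\succ0$. Also $K=G-\mu H/2\succeq(1-\epsilon)G\succ0$. Thus Lemma 2 applies.

Fix $e=v_j\otimes\omega$ with $\|\omega\|=1$. Put $x_t=\Gamma_te$ and
$$r=\mu\,e^THe,\qquad Z=\mu\sum_t\|x_t\|_H^2,\qquad n=\sum_t\langle e,x_t\rangle^2 .$$
Since $\Gamma_t$ is symmetric, $Z=e^T\Phi(\mu H)e$. Since $B\succeq b_jee^T$, (12) gives
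$$Z+b_jn\le\sum_t\|x_t\|_D^2=\tfrac12e^TK^{-1}e\le\frac1{2m_j(1-\epsilon)}. \tag{19}$$

The sequence $x_t$ solves (8) from the zero state with forces $f_0=e$ and $f_{t+1}=-\mu Hx_t$. The projection $\Pi=I-ee^T$ commutes with $A$, $B$ and $C$. So $(\Pi x_t,\Pi y_t)$ solves (8) with forces $\Pi f_t$. This projected trajectory vanishes at $t=0$, because $\Pi e=0$, and it tends to zero.

By (10), each step of (8) satisfies $V^+-V\le2\langle x,f\rangle+\|f\|^2/m$. Summing along the projected trajectory gives
$$\begin{aligned}
0&\le-2\sum_t\langle\Pi x_t,\mu Hx_t\rangle+\frac1m\sum_t\|\mu Hx_t\|^2\\
&\le-2Z+2\sum_t\langle e,x_t\rangle\langle e,\mu Hx_t\rangle+2\epsilon Z .
\end{aligned}$$
By Cauchy–Schwarz, the last sum is at most $\sqrt{nrZ}$. Hence $(1-\epsilon)^2Z\le rn$. Combining this with (19) yields, for $j\ge2$,
$$Z\le\frac1{2m_j(1-\epsilon)}\cdot\frac r{r+(1-\epsilon)^2b_j}.$$
For $j=1$, (19) gives $Z\le1/(2(1-\epsilon))$. Now sum over $j$, letting $\omega$ run through an orthonormal eigenbasis of $H^{(j)}$. ∎

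## 4. Proof of Theorem 1

Let $\mathbf H=\operatorname{diag}(u_{k,i}^Tu_{k,i})$ and $\mathcal N(P)=\mathbb E[(\mathbf H-H)P(\mathbf H-H)]$. For $P\succeq0$,
$$0\preceq\mathcal N(P)\preceq\nu\|P\|H .$$
With $P_i=\mathbb Ex_ix_i^T$, the noise covariance is
$$\mathbb E\xi_i\xi_i^T=\mu^2\big(S+\mathcal N(P_{i-1})\big)+\text{terms linear in }\mathbb Ex_{i-1}. \tag{20}$$

**(a)** As above, $D\succ0$, so the first claim is Lemma 2. Now assume $\mu(h+\nu)<2m$. Then $K\succeq m(1-\epsilon)I\succ0$, and
$$\Phi(\mu H)\preceq\Phi(D)\preceq\frac{I}{2m(1-\epsilon)}. \tag{21}$$
For $Y\succeq0$ it follows that
$$\|\mu^2\Phi(\mathcal N(Y))\|\le\vartheta\|Y\|,\qquad \vartheta=\frac{\mu\nu}{2m(1-\epsilon)}<1 .$$

First consider purely multiplicative noise, $\xi_i=-\mu(\mathbf H-H)x_{i-1}$. Then
$$P_i=(\mathbb Ex_i)(\mathbb Ex_i)^T+\mu^2\sum_{t<i}\Gamma_t\,\mathcal N(P_{i-1-t})\,\Gamma_t .$$
So $Y_n=\sum_{i\le n}P_i$ satisfies $\|Y_n\|\le\sum_i\|\mathbb Ex_i\|^2+\vartheta\|Y_n\|$ and is bounded. Hence the noise covariances tend to zero. Since the mean recursion is stable, the second moment of $(x_i,y_i)$ tends to zero from every initial state. The linear part of the second-moment recursion therefore has spectral radius below one.

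In general, (20) adds to this recursion a forcing term that converges to a limit independent of the initial state. This proves mean-square stability.

**(b)** Mean-square stability implies that the mean recursion is stable. Let $P=\lim P_i$ and $S'=S+\mathcal N(P)$, which is block diagonal. By (20), the limiting second moments equal those produced by white noise of covariance $\mu^2S'$. In particular, $P=\mu^2\Phi(S')$. Lemma 3 gives (5) and
$$N\cdot\mathrm{MSD}=\operatorname{Tr}P\ge c(\mu^2S')\ge c(\mu^2S)=N\cdot\mathrm{MSD}_c .$$

**(c)** The lower bound follows from (a) and (b), since $\mu h<2m\le2$.

For the upper bound put $\tau=\sigma^2+\nu\|P\|$, so that $S'\preceq\tau H$. By (21), $\nu\|P\|\le\vartheta\tau$. Hence
$$\tau\le\frac{\sigma^2}{1-\vartheta}=\sigma^2\,\frac{1-\epsilon}{1-\rho}.$$
Apply Lemma 3 to $X=\mu^2(\tau H-S')\succeq0$. Since $c(\mu H)=M/2$,
$$\operatorname{Tr}P\le c(\mu^2S')+\mu\tau\big(\operatorname{Tr}\Phi(\mu H)-M/2\big).$$
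Also $c(\mu^2S')\le N\cdot\mathrm{MSD}_c+\mu(\tau-\sigma^2)M/2$. Therefore, by Lemma 4,
$$N(\mathrm{MSD}-\mathrm{MSD}_c)\le\mu\tau\operatorname{Tr}\Phi(\mu H)-\frac{\mu\sigma^2M}2\le\frac{\mu\sigma^2}2\Big[\frac{M+\mathcal T}{1-\rho}-M\Big].$$
This is (6).

**(d)** If all $R_k$ equal $R$, then $H$ commutes with $A$, $B$ and $Q$. So (12) gives $\Phi(\mu H)=\frac12\mu HD^{-1}K^{-1}$. Since $S'\succeq\sigma^2H$ and $K\preceq G$,
$$\operatorname{Tr}P\ge\frac{\mu\sigma^2}2\Big(M+\sum_{j\ge2}\frac{\operatorname{Tr}[\mu R(\mu R+b_jI)^{-1}]}{m_j}\Big)\ge\frac{\mu\sigma^2}2\big(M+(1-\epsilon)^2\mathcal T\big).$$
As $N\cdot\mathrm{MSD}_c=\mu\sigma^2M/2$, the first claim follows.

For the second claim, use the stationary solution driven by white noise of covariance $\mu^2S'$. By (21), $\|P\|=O(\mu)$. Thus $S'=S+O(\mu)$, and $\phi=\mu Hx$ has $L^2$ norm $O(\mu^{3/2})$.

Each mode $j\ge2$ is a stable filter, independent of $\mu$, applied to $\xi_i^{(j)}-\phi_{i-1}^{(j)}$. By (15),
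$$\mathbb E\|x^{(j)}\|^2=\frac{\mu^2\sigma^2\operatorname{Tr}H^{(j)}}{2m_jb_j}+O(\mu^{5/2}),\qquad\mathbb E\|y^{(j)}\|^2=O(\mu^2).$$
By (18), the $j$th summand of (17) is $\mathbb E\|x^{(j)}\|^2+O(\mu^{5/2})$. Since $\mathcal T=\mu\sum_{j\ge2}\operatorname{Tr}H^{(j)}/(m_jb_j)+O(\mu^2)$, the claim follows from (17). ∎

## 5. Proof of Theorem 2

We first derive the correct first-order term by the standard Lyapunov argument. Put $H_\eta=H+\eta L$, $C_0=L^{1/2}$ and
$$F=\begin{pmatrix}H_\eta&C_0\\-C_0&0\end{pmatrix}\quad\text{on }\mathbb R^{NM}\times\operatorname{ran}L .$$
Assume that no eigenvector of $L\otimes I_M$ lies in $\ker H_\eta$.

If $F(x,y)=z(x,y)$, then $\operatorname{Re}z\,(\|x\|^2+\|y\|^2)=x^*H_\eta x\ge0$. If this vanishes, then $H_\eta x=0$ and $Lx=-z^2x$. This forces $x=0$ and then $y=0$. So all eigenvalues of $F$ have positive real part.

In the variables $(x_i,y_{i-1})$, the mean matrix is $I-\mu F$. By (20), the second-moment recursion has linear part
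$$\Sigma\mapsto\Sigma-\mu(F\Sigma+\Sigma F^T)+O(\mu^2\|\Sigma\|)$$
and limiting forcing $\mu^2\operatorname{diag}(S,0)$. It is stable for small $\mu$, and
$$\mathrm{MSD}=\frac\mu{2N}\operatorname{Tr}P_*+O(\mu^2),$$
where $\Sigma=\begin{pmatrix}P_*&X^T\\X&Y\end{pmatrix}$ is the unique solution of $F\Sigma+\Sigma F^T=\operatorname{diag}(2S,0)$. In blocks,
$$\begin{gathered}H_\eta P_*+P_*H_\eta+C_0X+X^TC_0=2S,\\ C_0P_*=XH_\eta+YC_0,\qquad C_0X^T+XC_0=0.\end{gathered} \tag{22}$$

**(a)** Here $S=I$. Put $Z=P_*-H_\eta^{-1}$, so that $H_\eta Z+ZH_\eta=-C_0X-X^TC_0$. Multiply by $P_*=Z+H_\eta^{-1}$ and take traces:
$$\operatorname{Tr}(ZH_\eta Z)+\operatorname{Tr}Z=-\operatorname{Tr}(C_0P_*X^T)=-\operatorname{Tr}(XH_\eta X^T).$$
The last step uses (22), with $Y$ symmetric and $C_0X^T$ antisymmetric.

Thus $\operatorname{Tr}Z\le0$, and equality forces $Z=0$ and $X=0$. In that case $LH_\eta^{-1}=C_0YC_0$ is symmetric, so $L$ commutes with $H$. This means that $r_k=r_l$ on every edge, so all $r_k$ are equal.

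**(b)** Use the coordinate on $\operatorname{ran}L$ in which $C_0x=x_1-x_2$. Let
$$t=\frac{r_1r_2(\sigma_1^2-\sigma_2^2)}{(r_1+r_2)(1+r_1r_2)} .$$
Then (22) is solved by
$$P_*=\operatorname{diag}(\sigma_1^2-t/r_1,\ \sigma_2^2+t/r_2),\qquad X=(t,t),\qquad Y=\sigma_1^2-t/r_1-r_1t .$$
Taking the trace gives the formula. Formula (3) gives the non-cooperative value $\mu(\sigma_1^2+\sigma_2^2)/4$. With $r_2=\sigma_1=1$ and $r_1,\sigma_2\to0$, the ratio of the two first-order terms tends to zero.

**(c)** Let agent 1 be the informed end, with $R_1=r_1$. Since $H_\eta\mathbf 1=r_1e_1$, we have $\operatorname{Tr}(SH_\eta^{-1})=\sigma_1^2$ for every $\eta>0$.

By the three-term recurrence, no eigenvector of the path Laplacian vanishes at an end. So (22) is uniquely solvable at $\eta=0$, and its solution is continuous in $\eta$ there. At $\eta=0$ the solution is $\Sigma=\sigma_1^2I$. Hence $\operatorname{Tr}P_*\to N\sigma_1^2$. ∎

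## 6. Proof of Theorem 3

Now (8) holds with $f_i=-\phi_{i-1}+\xi_i$, where $\phi$ has blocks $\mu(\nabla J_k(w_k)-\nabla J_k(w^o))$. Let $\gamma=\langle x,\phi\rangle$. Strong convexity and cocoercivity give
$$\mu\alpha\|x\|^2\le\gamma,\qquad\|\phi\|^2\le\mu h\,\gamma .$$
The hypotheses also give $m_j\ge a_j/4\ge b_j/4$, $m_j\le a_j-q_j/2$ and $\mu h\le1/2$. Put
$$\varrho=1-\tfrac45\beta,\qquad \chi=\frac2m+\frac1{24\mu h}.$$

**Step 1: one mode.** Let $\mathcal L_j=V_j+\beta U_j$, with $V_j,U_j$ from Lemma 1 and $U_1=0$. Fix $j\ge2$ and drop the index. The definition of $\beta$ gives
$$\frac{\beta b}q\le\frac1{24},\qquad\frac{\beta^2a}q\le\frac{\mu\alpha(1+b)}{24^2(b+\mu h)}\le\frac1{24^2}.$$
Since $V\ge\frac a2\|x\|^2+\|y\|^2$,
$$\beta|U|\le\beta\big(b\|p\|^2+2a\|p\|\|x\|+2a\|x\|^2\big)\le\frac{\|y\|^2}{12}+\frac{a\|x\|^2}8\le\frac V4 .$$
Thus $\frac34V\le\mathcal L\le\frac54V$ and $\|x\|^2\le\frac83\mathcal L$.

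In (10), use $2\langle\Delta,f\rangle\le\frac{m_j}2\|\Delta\|^2+\frac2m\|f\|^2$ and $\|x\|^2\le3(\|\bar x\|^2+\|\Delta\|^2/8)$. This gives
$$V^+-V\le2\langle x,f\rangle+\frac2m\|f\|^2-\frac b3\|x\|^2 .$$
In (11), use $2\langle p,f\rangle\le\|y\|^2+\|f\|^2/q$ and $a\le1+b$. This gives
$$U^+-U\le\|f\|^2/q-V+(3+2b)\|x\|^2 .$$

Adding conditionally centered noise $\xi$ to a predictable force $f$ leaves $\mathbb EU^+$ unchanged. It raises $\mathbb EV^+$ by $a^{-2}(a+q/2)\,\mathbb E\|\xi\|^2\le\mathbb E\|\xi\|^2/m_j$. Hence, given the past,
$$\mathbb E\mathcal L^+\le\varrho\mathcal L+2\langle x,f\rangle+\chi\|f\|^2-\Big(\frac b4-3\beta\Big)\|x\|^2+\frac{\mathbb E\|\xi\|^2}{m_j}. \tag{23}$$
For $j=1$ we have $\mathcal L=\|x\|^2$ and $x^+=x+f+\xi$, so (23) holds there too.

**Step 2: splitting the noise.** Let $\mathcal J=\{j:b_j>10\mu h\}$. Put $\omega_j=10\mu h/b_j$ for $j\in\mathcal J$ and $\omega_j=1$ otherwise.

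Let $z$ solve (8) from the zero state, forced only by the modes of $\xi$ in $\mathcal J$. Then $e=x-z$ solves (8), forced by $-\phi$ and the remaining modes of $\xi$. Each of $z$ and $e$ carries its own dual variable. Put
$$\Lambda=\sum_j\mathcal L_j(e)+\sum_{j\in\mathcal J}\omega_j\mathcal L_j(z).$$
Because the noises are uncorrelated across agents,
$$\mathbb E\|\xi^{(j)}\|^2\le\mu^2\varsigma_{(j)}^2+\mu\nu\sum_kv_j(k)^2\langle x_k,\phi_k\rangle, \tag{24}$$
where $x_k,\phi_k$ are the blocks of agent $k$. Summing (23), and using $\sum_jv_j(k)^2=1$, gives
$$\mathbb E\Lambda^+\le\varrho\Lambda-2\langle e,\phi\rangle+\chi\|\phi\|^2+3\beta\|e\|^2-\big(\tfrac52\mu h-3\beta\big)\|z\|^2+\mu^2\Psi+\frac{\mu\nu}m\gamma .$$
Three of these terms are bounded as follows:
$$\begin{aligned}
-2\langle e,\phi\rangle&\le-\tfrac32\gamma+2\mu h\|z\|^2,\\
\chi\|\phi\|^2&\le\big(\tfrac{2\mu h}m+\tfrac1{24}\big)\gamma,\\
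3\beta\|e\|^2&\le\tfrac14\gamma+6\beta\|z\|^2 .
\end{aligned}$$
The total coefficient of $\|z\|^2$ is $9\beta-\mu h/2<0$. That of $\gamma$ is at most $-\frac32+1+\frac1{24}+\frac14<-\frac15$. Iterating,
$$\mathbb E\Lambda_i+\frac15\sum_{t<i}\varrho^{\,i-1-t}\,\mathbb E\gamma_t\le\frac54\Big(\varrho^iV_0+\frac{\mu^2\Psi}\beta\Big). \tag{25}$$

**Step 3: the last iterate.** By Step 1, $\|e_i\|^2\le\frac83\Lambda_i$. For $j\in\mathcal J$, apply (23) with $f=0$ and a single unit noise impulse. This gives $\kappa_{j,t}^2\le8\varrho^t/(3m)$.

Use (15) for the first term of (24) and this estimate for the second. Since $\mu\nu\le m$,
$$\mathbb E\|z_i\|^2=\sum_{j\in\mathcal J}\sum_{t<i}\kappa_{j,i-1-t}^2\,\mathbb E\|\xi_{t+1}^{(j)}\|^2\le\frac{\mu^2\Psi}{20\mu h}+\frac83\sum_{t<i}\varrho^{\,i-1-t}\,\mathbb E\gamma_t .$$
Finally, $\|x_i\|^2\le2\|e_i\|^2+2\|z_i\|^2$ and $\mu h\ge24\beta$. By (25),
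$$\mathbb E\|x_i\|^2\le\frac{100}3\Big(\varrho^iV_0+\frac{\mu^2\Psi}\beta\Big)+\frac{\mu^2\Psi}{240\beta},$$
which implies (7). ∎

## References

1. Z. J. Towfic, A. H. Sayed, *Stability and performance limits of adaptive primal-dual networks*, IEEE Trans. Signal Process., 2015. arXiv:1408.3693.
2. S. A. Alghunaim, A. H. Sayed, *Linear convergence of primal-dual gradient methods and their performance in distributed optimization*. arXiv:1904.01196.
3. Y. Li, M. Yan, *On the linear convergence of two decentralized algorithms*, J. Optim. Theory Appl., 2021.
4. Y. Liu, C. Lageman, B. D. O. Anderson, G. Shi, *An Arrow-Hurwicz-Uzawa type flow as least squares solver for network linear equations*. arXiv:1701.03908.
5. K. Yuan, S. A. Alghunaim, B. Ying, A. H. Sayed, *On the influence of bias-correction on distributed stochastic optimization*. arXiv:1903.10956.
6. K. Yuan, S. A. Alghunaim, X. Huang, *Removing data heterogeneity influence enhances network topology dependence of decentralized SGD*. arXiv:2105.08023.
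7. K. Huang, S. Pu, *Improving the transient times for distributed stochastic gradient methods*. arXiv:2105.04851.
8. S. A. Alghunaim, K. Yuan, *A unified and refined convergence analysis for non-convex decentralized learning*. arXiv:2110.09993.
9. T. Vogels, H. Hendrikx, M. Jaggi, *Beyond spectral gap: the role of the topology in decentralized learning*, NeurIPS 2022.
10. Y. Takezawa, A. Koloskova, S. U. Stich, *Improved convergence analysis of topology dependence in decentralized SGD*. arXiv:2606.09154.
11. S. A. Alghunaim, H. Cai, A. H. Sayed, *On the spectral dependence of decentralized stochastic gradient tracking*. arXiv:2611.07958.
12. L. Versini, P. Mangold, A. Dieuleveut, *Tight analysis of decentralized SGD: a Markov chain perspective*. arXiv:2601.07021.
13. V. Jakšić, C.-A. Pillet, A. Shirikyan, *Entropic fluctuations in thermally driven harmonic networks*. arXiv:1606.01498.
14. J. W. Simpson-Porco, B. K. Poolla, N. Monshizadeh, F. Dörfler, *Input-output performance of linear-quadratic saddle-point algorithms with application to distributed resource allocation problems*. arXiv:1803.02182.
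15. P. Jain, S. M. Kakade, R. Kidambi, P. Netrapalli, V. K. Pillutla, A. Sidford, *A Markov chain theory approach to characterizing the minimax optimality of stochastic gradient descent (for least squares)*, FSTTCS 2017.
16. C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202, 2009.
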